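\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{{\cal H}}
\newcommand{\OO}{{\cal O}}
\newcommand{\QQ}{{\cal Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newtheorem{claim}{Claim}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}

\begin{document}

\noindent
{\Large\bf Weak coupling on a star graph by completing \\[1mm] the square}

\vspace{8mm}\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small {\bf Abstract.} We give an elementary proof of Exner's theorem on the
existence, uniqueness and two--term asymptotics of the weakly coupled bound
state on a graph made of $N$ halflines. We fix the value of the wavefunction at
the vertex and minimize the energy by completing a square; no resolvent,
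integral operator or implicit function theorem is needed. The proof covers all
nonzero integrable potentials with a finite first moment. It also identifies
the remainder up to $\OO(\lambda^3)$, which shows how the decay hypothesis of
the original statement has to be corrected.}

\vspace{8mm}\noindent
Schr\"odinger operators on graphs serve as models of molecules and of networks
of thin wires --- see \cite{RuS,BK}. One way to tell whether such a system is
effectively one--dimensional is to ask how it responds to a weak potential. On
the line, a small multiple of a short--range potential with a nonpositive
integral binds exactly one state. This was proved by Simon \cite{Si} for
potentials with a finite second moment, and extended to slower decay in
\cite{BGS,Kl}. Exner \cite{Ex} showed that a star graph behaves in the same way
and found two terms of the eigenvalue expansion; for trees see \cite{Ko}.

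The proofs in \cite{Si,BGS,Kl,Ex} go through the Birman--Schwinger principle.
One separates a singular rank--one part of an integral operator, inverts the
rest, and solves an implicit equation for the eigenvalue. On the graph the
resolvent must first be found from Krein's formula, and potentials of zero mean
call for an additional positivity argument. The determinant method of \cite{GH}
and the recent treatment of complex potentials in \cite{BHSW} rest on the same
principle. There are also approaches which avoid it. Quasimodes give two terms
for bounded potentials of compact support \cite{Go}, while variational
arguments give the existence of a bound state \cite{HHRV} and the leading term
of its energy \cite{FMV,EFK}.

The aim of this letter is to show that one variational estimate yields the
whole of Exner's theorem, including the second term and the remainder. Apart
from the variational principle, its ingredients are the Schwarz inequality and
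the minimum of a quadratic polynomial.

The graph consists of $N\ge 2$ halflines, each parametrized by the distance $x$
from their common endpoint. A function on it is a family $f=\{f_j\}_{j=1}^N$,
and we write
$$
\av{f}\,:=\,\sum_{j=1}^N\int_0^\infty f_j(x)\,dx\,.
$$
The norm of $\HH:=\bigoplus_{j=1}^N L^2(\R_+)$ is denoted by $\|\cdot\|$. Unless
stated otherwise, the potential $V=\{V_j\}$ is real and satisfies
\begin{description}
\item{\em (p1)} $\;A:=\av{|V|}<\infty\,$ and $\,B:=\av{x|V|}<\infty\,$,
\item{\em (p2)} $\;V$ does not vanish almost everywhere.
\end{description}
For $\lambda>0$ let $H_\lambda\{\psi_j\}:=\{-\psi_j''+\lambda V_j\psi_j\}$, with
the maximal domain on each link and the ideal coupling
\begin{equation}\label{bc}
\psi_1(0)=\cdots=\psi_N(0)=:\psi(0)\,,\qquad \sum_{j=1}^N\psi_j'(0)=0\,.
\end{equation}
This is the operator called $H_0(\lambda V)$ in \cite{Ex}. It commutes with
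complex conjugation, so we may take all functions to be real. Let $\QQ$ be the
space of those $\psi\in\bigoplus_{j=1}^N H^1(\R_+)$ which are continuous at the
vertex. We recall a standard fact.

\begin{proposition}\label{form}
If $V$ is integrable, then $H_\lambda$ is self--adjoint and bounded below, and
for $\kappa\ge 0$ the quadratic form of $H_\lambda+\kappa^2$ is
$$
q_\kappa[\psi]\,:=\,\|\psi'\|^2+\kappa^2\|\psi\|^2+\lambda\av{V\psi^2}\,,
\qquad \psi\in\QQ\,.
$$
\end{proposition}
Indeed, $\psi_j(x)^2\le 2\|\psi\|\,\|\psi'\|$ makes the potential term
infinitesimally form bounded, so $q_0$ defines a semibounded self--adjoint
operator \cite[Thm.~X.17]{RS}. Integration by parts shows that $H_\lambda$
extends this operator. The two coincide because $H_\lambda$ is symmetric, an
integrable potential being limit point at infinity.

\begin{theorem}\label{main}
Assume (p1,2). For all sufficiently small $\lambda>0$ the negative spectrum of
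$H_\lambda$ is empty if $\av{V}>0$, and consists of one simple eigenvalue
$-\kappa(\lambda)^2$ if $\av{V}\le 0$. In the latter case
\begin{align}
\kappa(\lambda)\,=\,&-\frac{\lambda}{N}\av{V}-\frac{\lambda^2}{2N}\Biggl\{
\sum_{j=1}^N\int_0^\infty\!\!\int_0^\infty V_j(x)\,|x-y|\,V_j(y)\,dx\,dy
\nonumber\\
&+\sum_{j,\ell=1}^N\Bigl(\frac2N-\delta_{j\ell}\Bigr)
\int_0^\infty\!\!\int_0^\infty V_j(x)\,(x+y)\,V_\ell(y)\,dx\,dy\Biggr\}
+r(\lambda)\,. \label{expansion}
\end{align}
With $\kappa_1:=-\lambda\av{V}/N$ and $\rho(s):=e^{-s}-1+s$, the remainder is
\begin{equation}\label{remainder}
r(\lambda)\,=\,-\frac{\lambda}{N}\,\av{V\rho(2\kappa_1x)}+\OO(\lambda^3)\,.
\end{equation}
In particular, $r(\lambda)=\OO(\lambda^3)$ if $\av{x^2|V|}<\infty$ or
$\av{V}=0$, and $r(\lambda)=o(\lambda^2)$ in every case.
\end{theorem}

The hypotheses need a comment. The arXiv text of \cite{Ex} assumes
$V_j\in L^2(\R_+,(1+x)dx)$ and asserts $r(\lambda)=\OO(\lambda^3)$. Read
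literally, that statement is false, as Proposition~\ref{sharp} below shows, and
the exception $V=0$ is left tacit. The proof given there uses (p1), that is,
$L^1$ in place of $L^2$. This is also exactly the condition under which the
integrals in (\ref{expansion}) converge absolutely. Thus Theorem~\ref{main}
covers every nonzero potential for which the expansion is defined, and
(\ref{remainder}) gives the cubic remainder whenever it is true.

We begin with two simple observations, valid for all $\kappa\ge 0$. Since
$2\av{\psi\psi'}=-N\psi(0)^2$ for $\psi\in\QQ$, we have
\begin{equation}\label{square}
q_\kappa[\psi]\,=\,N\kappa\,\psi(0)^2+\|\psi'+\kappa\psi\|^2
+\lambda\av{V\psi^2}\,.
\end{equation}
Next, if $f\in\QQ$ vanishes at the vertex and $g:=f'+\kappa f$, then
\begin{equation}\label{fg}
f_j(x)\,=\,\int_0^x e^{-\kappa(x-t)}g_j(t)\,dt\,.
\end{equation}
The Schwarz inequality gives $f_j(x)^2\le x\|g\|^2$, and therefore
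\begin{equation}\label{schwarz}
|\av{Vf^2}|\,\le\,B\,\|g\|^2\,.
\end{equation}

To state the main estimate, we put
$$
F_{\kappa,j}(t):=\int_t^\infty e^{-\kappa(2x-t)}V_j(x)\,dx\,,\qquad
S(\kappa):=\|F_\kappa\|^2\,.
$$
By Fubini's theorem, with $x_<:=\min\{x,y\}$,
\begin{equation}\label{S}
S(\kappa)\,=\,\sum_{j=1}^N\int_0^\infty\!\!\int_0^\infty V_j(x)V_j(y)
\left(\int_0^{x_<}e^{-2\kappa(x+y-t)}\,dt\right)dx\,dy\,.
\end{equation}
The inner integral lies between $0$ and $x_<$, and it differs from $x_<$ by at
most $2\kappa(x+y)x_<\le 4\kappa xy$. Moreover, $F_0'=-V\ne 0$. Hence
\begin{equation}\label{Sbounds}
S(\kappa)\le AB\,,\qquad |S(\kappa)-S(0)|\le 4B^2\kappa\,,\qquad S(0)>0\,.
\end{equation}

\begin{lemma}\label{key}
Let $\kappa>0$ and $\lambda B<1$. Then
$\mu(\kappa):=\inf\{q_\kappa[\psi]:\psi\in\QQ,\ \psi(0)=1\}$ satisfies
\begin{equation}\label{twosided}
\frac{\lambda^2S(\kappa)}{1+\lambda B}\,\le\,
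N\kappa+\lambda\av{Ve^{-2\kappa x}}-\mu(\kappa)\,\le\,
\frac{\lambda^2S(\kappa)}{1-\lambda B}\,.
\end{equation}
\end{lemma}
{\em Proof:} Write $\psi=e^{-\kappa x}+f$, so that $f(0)=0$ and
$\psi'+\kappa\psi=f'+\kappa f=:g$. Every $g\in\HH$ occurs in this way, because
the convolution (\ref{fg}) defines an $f\in\HH$ with $f'=g-\kappa f\in\HH$.
Inserting (\ref{fg}) and interchanging the integrations, we get
$\av{Ve^{-\kappa x}f}=\av{F_\kappa g}$. Thus (\ref{square}) reads
$$
q_\kappa[\psi]\,=\,N\kappa+\lambda\av{Ve^{-2\kappa x}}
+2\lambda\av{F_\kappa g}+\Bigl(\|g\|^2+\lambda\av{Vf^2}\Bigr)\,.
$$
By (\ref{schwarz}) the last bracket lies between $(1-\lambda B)\|g\|^2$ and
$(1+\lambda B)\|g\|^2$. For $c=1\pm\lambda B$, the minimum over $g\in\HH$ of
$$
2\lambda\av{F_\kappa g}+c\|g\|^2\,=\,
c\,\Bigl\|g+\frac{\lambda}{c}F_\kappa\Bigr\|^2-\frac{\lambda^2S(\kappa)}{c}
$$
is $-\lambda^2S(\kappa)/c$, which gives both inequalities. \quad\QED

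\begin{remark}
{\rm The ingredients are familiar. For $\kappa=0$, (\ref{schwarz}) is the
inequality behind the Jost--Pais--Bargmann condition for the absence of bound
states, cf.\ \cite{Ba}. The splitting $\psi=e^{-\kappa x}+f$ is the
quadratic--form counterpart of the resolvent decomposition in \cite{BGS,Kl,Ex}.
Minimizing over $f$ amounts to taking a Schur complement, as in the
Feshbach--Schur method \cite{DSS}. For a zero--mean potential on the line, the
second--order coefficient is written as the squared norm of a primitive of $V$
in \cite{Go}. The saving here comes from estimating the term $\av{Vf^2}$
{\em before} minimizing: this costs only $\OO(\lambda^3)$ and leaves no
operator to invert.}
\end{remark}

\noindent
{\em Proof of Theorem~\ref{main}:} Let $\lambda B\le\frac12$.

{\em Uniqueness.} The form $q_0$ is strictly negative on the nonzero vectors of
the spectral subspace of $H_\lambda$ belonging to $(-\infty,0)$. On the other
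hand, (\ref{schwarz}) with $\kappa=0$ gives $q_0[\psi]\ge 0$ whenever
$\psi(0)=0$. The functional $\psi\mapsto\psi(0)$ is therefore injective on this
subspace. So the negative spectrum is either empty or a single simple
eigenvalue, whose eigenfunction can be normalized by $\psi(0)=1$.

{\em Existence.} If $\av{V}\le 0$, then (\ref{twosided}) and (\ref{Sbounds})
give
$$
\limsup_{\kappa\to 0+}\mu(\kappa)\,\le\,
\lambda\av{V}-\frac{\lambda^2S(0)}{1+\lambda B}\,<\,0\,.
$$
Hence $q_0[\psi]\le q_\kappa[\psi]<0$ for some $\kappa$ and $\psi$, and the
negative spectrum is not empty.

{\em Necessity and asymptotics.} Let $\av{V}$ have any sign, and suppose that
$-\kappa^2$, $\kappa>0$, is an eigenvalue. It is the bottom of the spectrum, so
$q_\kappa$ is nonnegative and vanishes on the eigenfunction. Thus
$\mu(\kappa)=0$, and (\ref{twosided}) together with $S(\kappa)\le AB$ yields
\begin{equation}\label{relation}
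N\kappa\,=\,-\lambda\av{Ve^{-2\kappa x}}+\lambda^2S(\kappa)+\OO(\lambda^3)\,;
\end{equation}
here and below the implied constants depend only on $A$ and $B$. The function
$\kappa\mapsto\av{Ve^{-2\kappa x}}$ is bounded by $A$ on $[0,\infty)$ and has
the Lipschitz constant $2B$ there. Hence (\ref{relation}) gives first
$\kappa=\OO(\lambda)$, and then
$$
\kappa\,=\,\kappa_1+\OO(\lambda^2)\,.
$$
If $\av{V}>0$, this contradicts $\kappa>0$ for small $\lambda$, so there is no
negative eigenvalue. If $\av{V}\le 0$, then $\kappa_1\ge 0$. Substituting once
more into (\ref{relation}) and using (\ref{Sbounds}), we arrive at
\begin{equation}\label{closed}
N\kappa\,=\,-\lambda\av{Ve^{-2\kappa_1x}}+\lambda^2S(0)+\OO(\lambda^3)\,.
\end{equation}

It remains to rewrite this formula. Since
$e^{-2\kappa_1x}=1-2\kappa_1x+\rho(2\kappa_1x)$, it says that
$$
\kappa\,=\,-\frac{\lambda}{N}\av{V}-\frac{\lambda^2}{2N}
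\Bigl\{\frac4N\av{V}\av{xV}-2S(0)\Bigr\}+r(\lambda)
$$
with $r(\lambda)$ as in (\ref{remainder}). The curly bracket equals the one in
(\ref{expansion}), by (\ref{S}) and the identity $|x-y|-(x+y)=-2x_<$. Finally,
$0\le\rho(s)\le\min\{s,s^2\}$ for $s\ge 0$. Hence $\av{V\rho(2\kappa_1x)}$ is
$o(\lambda)$ by dominated convergence, it is $\OO(\lambda^2)$ if
$\av{x^2|V|}<\infty$, and it vanishes if $\av{V}=0$. \quad\QED

\vspace{3mm}
For $N=2$ this proves the theorem of Simon and Klaus on the line \cite{Si,Kl}
under the first--moment condition. We finish by showing that the changes made
to the statement of \cite{Ex} cannot be avoided. Both explicit potentials below
belong to $L^2(\R_+,(1+x)dx)$.

\begin{proposition}\label{sharp}
(a) If $V_j(x)=-(1+x)^{-3/2}$ for all $j$, then $H_\lambda$ has infinitely many
negative eigenvalues for every $\lambda>0$. \\
(b) If $V\le 0$ obeys (p1) and $\av{x^2|V|}=\infty$, as for
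$V_j(x)=-(1+x)^{-3}$, then $\lambda^{-3}r(\lambda)\to\infty$ as
$\lambda\to 0+$.
\end{proposition}
{\em Proof:} (a) Choose a nonzero $\chi\in C_0^\infty(1,2)$, and let $\psi_R$
equal $\chi(x/R)$ on one link and zero on the others. Then
$$
q_0[\psi_R]\,\le\,R^{-1}\|\chi'\|^2-\lambda R(1+2R)^{-3/2}\|\chi\|^2\,<\,0
$$
for large $R$. The supports are disjoint for $R=2^n$, so the negative spectral
subspace has infinite dimension. The negative spectrum is discrete, because $V$
is bounded and vanishes at infinity.

(b) We have $\av{V}<0$ and
$\lambda^{-2}\rho(2\kappa_1x)\to 2x^2\av{V}^2/N^2$ pointwise. Fatou's lemma
gives $\lambda^{-2}\av{|V|\rho(2\kappa_1x)}\to\infty$, and the claim follows
from (\ref{remainder}). \quad\QED

\begin{remark}
{\rm For potentials decaying only as $x^{-1-\epsilon}$, uniqueness may fail and
the second term may diverge. The leading term survives, as it does on the line
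\cite{BGS,EFK}, and the same estimate proves it. Let $V$ be merely integrable,
with $\av{V}<0$. For $\kappa>0$ both $f_j(x)^2/\|g\|^2$ and the inner integral
in (\ref{S}) are at most $\min\{x,(2\kappa)^{-1}\}$. Hence (\ref{schwarz}), the
bound $S(\kappa)\le AB$ and Lemma~\ref{key} hold with $B$ replaced by
$B_\kappa:=\av{\min\{x,(2\kappa)^{-1}\}|V|}$. Put $\kappa=s\lambda$ with a fixed
$s>0$. Then $\lambda B_\kappa\to 0$ as $\lambda\to 0+$ by dominated
convergence, so $\mu(s\lambda)/\lambda\to Ns+\av{V}$. When $\lambda B_\kappa<1$,
we have $H_\lambda+\kappa^2\ge 0$ if and only if $\mu(\kappa)\ge 0$. It follows
that $\lambda^{-2}\inf\sigma(H_\lambda)\to-\av{V}^2/N^2$.}
\end{remark}

\end{document}
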